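# A short proof that Gallager A corrects g/2 − 1 errors on column-weight-three codes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a Tanner graph in which every variable has degree three. Check degrees are arbitrary. The Gallager A decoder [1] works as follows.

- In iteration 1, each variable sends its received bit to its checks. In later iterations, it sends each check the majority of its received bit and the last messages from its other two checks.
- Each check then sends each neighbour the mod 2 sum of the messages from its other neighbours.
- The *estimate* of a variable is the majority of its three incoming messages.

**Theorem** (Chilappagari, Nguyen, Vasić and Marcellin [4]). *Let $G$ have girth at least $g=2h\ge10$. If at most $h-1$ bits are received in error, then the estimate at iteration $h$ is the transmitted codeword.*

**Previous work.** The theorem is sharp. The $g/2$ variables of a shortest cycle form an uncorrectable pattern [3], and three errors can defeat the decoder at girth 8 [5].

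The only proof I know is that of [4], and I refer to its arXiv version. It splits according to $g \bmod 4$. For $g=10,12,14,16$, it lists in figures the sixteen error configurations said to survive about $g/4$ iterations. A graph surgery transfers the lists to larger girths. The decoder must then be simulated on each configuration, which is written out for one of them.

**What is new.** The proof below needs no list of surviving configurations, no surgery and no simulation. The new idea is that errors which spread widely cannot be clustered. This follows from Euler's formula (Lemma 1). A failure at iteration $h$ makes the errors spread widely (Lemma 2). For $g\ge14$, one count shows that it also makes them clustered (Lemma 3), which finishes the proof.

Girths 10 and 12, whose proofs are omitted in [4], still need a separate argument. Section 5 treats them together and in full. Section 6 is a supplement on a point that [4] does not address: the decoder cannot stop earlier at a wrong codeword.

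Tracing wrong messages backwards through a tree goes back to [1]. The idea of comparing two branches that can overlap only near their leaves is from [4]. Lemma 1 is in the spirit of perimeter arguments in bootstrap percolation.

## 2. Witness trees

Call a variable *bad* if it is received in error and *good* otherwise. Let $B$ be the set of bad variables, so $|B|\le h-1$. A message or estimate is *wrong* if it differs from the transmitted bit of its variable. Two variables are *adjacent* if they share a check.

**The length of a walk means half its number of edges in $G$.** Thus adjacent variables are at distance 1, and every cycle has length at least $h$. Consequently:

**(G)** Two different non-backtracking walks with the same ends have total length at least $h$.

A check sends a wrong message only if it receives one from another neighbour. Suppose a variable sends a wrong message to a check in iteration $j$. If $j=1$, the variable is bad. If $j\ge2$, then in iteration $j-1$ it received wrong messages from both of its other checks if it is good, and from at least one if it is bad.

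So a wrong estimate at iteration $t$ unfolds into a *witness tree*, whose nodes are labelled by variables.

- The root is the wrongly estimated variable. It lies on level $t+1$ and has two children.
- A node on level $j\le t$ sends a wrong message in iteration $j$ to its *output check*, which lies between it and its parent.
- A node on level $j$, where $2\le j\le t$, has one child if it is bad and two if it is good.
- The nodes on level 1 are leaves, and they are bad.

We fix the choice of causes for each wrong message once and for all. The subtree of a node then depends only on its level, variable and output check. For the root, call the unused check its output check.

A node with two children is a *fork*, and the subtrees of its children are its *branches*. Every other node is a *mark*. Marks are bad, and forks other than the root are good. The *marks of $u$* are the marks in the subtree of $u$, including $u$ if it is one.

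Paths in the tree are non-backtracking walks in $G$. Hence:

**(D)** Distinct nodes at tree distance less than $h$ carry distinct variables. The same holds for the checks between nodes.

Consider the subtree of a node on level $t$. Let it have $n_j$ nodes on level $j$, so $1=n_t\le\dots\le n_1$. Exactly $n_s-1$ of its forks lie above level $s$. So the number $m_s$ of its marks above level $s$, and the total number $m$ of its marks, are

$$m_s=1+\sum_{j>s}n_j-n_s,\qquad m=1+\sum_{j\ge2}n_j\ \ge t. \tag{1}$$

## 3. Errors that spread are not clustered

A variable is *affected* if it is bad or is wrongly estimated at some iteration. Every variable in a witness tree is affected. The *surplus* of a set of variables is the number of its bad members minus the number of its good members. Connectedness of such a set refers to adjacency.

**Lemma 1.** *If at least $2h-3$ variables are affected, then*

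**(S)** *every connected set of variables has surplus at most 3.*

*Proof.* Suppose $Q$ is connected and has surplus at least 4. Put $q=|Q|$ and $k=|B\setminus Q|$. Then
$$q+2k\le 2|B|-4\le 2h-6 .$$
Let $H\subseteq G$ consist of a tree with variable set $Q$ and at most $2(q-1)$ edges, together with the other $k$ bad variables as isolated vertices. Then $|E(H)|-|V(H)|=-(k+1)$.

While $H$ has fewer than $2h-3$ variables, we can enlarge it as follows. Among the affected variables outside $H$, take one, $v$, that is wrongly estimated earliest. The two children of $v$ in that witness tree are bad or were wrongly estimated earlier, so they lie in $H$. Add $v$ and its edges to the two corresponding checks. If either check is new to $H$, add it with its edge to the child. This step adds at most four edges and raises $|E|-|V|$ by one.

Since $q+k+(k+2)<2h-3$, we can make $k+3$ steps. Afterwards,
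$$|E|-|V|=2,\qquad |E|\le2(q-1)+4(k+3)\le4h-2 .$$

So $H$ has cycle rank at least 3. Delete edges until the rank is exactly 3. The result is planar by Kuratowski's theorem, since $K_{3,3}$ and $K_5$ have ranks 4 and 6. By Euler's formula it has four faces. Each face boundary contains a cycle, and hence at least $2h$ edges. Thus $2|E|\ge8h$, a contradiction. ∎

**Lemma 2.** *If an estimate is wrong at iteration $h$, then at least $2h-3$ variables are affected.*

*Proof.* We first find a fork $z$, at least $h/2$ levels above the leaves, whose two children are forks.

Call a non-root node *poor* if the number of distinct variables among its marks is less than its level. The root's children are poor, and leaves are not. By (D) a mark differs from all its descendants, so a poor mark has a poor child. Hence, if no node below level $h$ is poor, we can take $z$ to be the root.

Otherwise let $z$ be a poor node on the lowest possible level $j<h$. It is a fork. Its children are not poor, so their marks carry the same set of $j-1$ variables. A child that was a mark would recur in its sibling's subtree within distance $j$, contrary to (D). So both children are forks. By (1) some variable repeats below $z$, so $2(j-1)\ge h$, as required.

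Now take $z$, its children, and one descending path from each of its four grandchildren. Continue the paths to distance $\lfloor h/2\rfloor$ from $z$ in one branch and $\lceil h/2\rceil-1$ in the other. These $2h-3$ nodes are pairwise within distance $h-1$, so their variables are distinct. ∎

Thus (S) holds in any counterexample to the theorem.

## 4. Girth at least 14

For $h\ge7$, the next lemma contradicts (S) and so proves the theorem.

**Lemma 3.** *Let $h\ge7$. If an estimate is wrong at some iteration in $[h/2,h]$, then some connected set has surplus at least $h-3$.*

*Proof.* In the witness tree, take a fork on the lowest level $t+1$ subject to $t\ge h/2$. Let $A,A'$ be its branches, with primes denoting the quantities in (1) for $A'$. By minimality each branch has diameter less than $h$, so neither repeats a variable. In particular $t\le m\le h-1$. Put $s=2t+1-h$, so that $1\le s\le t$.

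If a variable occurs on level $i$ of $A$ and level $i'$ of $A'$, then (D) gives $i+i'\le s+1$. So no mark above level $s$ is shared, and
$$m+m'_s\le h-1,\qquad m'+m_s\le h-1. \tag{2}$$

We need one observation.

**(∗)** If $s\le2$ and $n'_3=1$, then the two children of a fork $w$ of $A$ cannot both occur in $A'$.

Otherwise they lie below the single level-3 node of $A'$, so a path of length at most 4 joins them in $A'$. Since $2+4<h$, (G) forces this path to pass through $w$. But $w$ is good, while every shared variable is a leaf of one branch and so is bad. This proves (∗).

We now show that $n_2=n'_2=1$ and that $A\cup A'$ contains $h-1$ bad variables.

*Case $s\ge2$.* By (1),
$$m+m_s=2+\sum_{2\le j<s}n_j+2\sum_{j>s}n_j\ \ge\ 2t-s=h-1,$$
and likewise for $A'$. So equality holds here and in (2). Thus $A\cup A'$ contains $h-1$ bad variables, and $n_j=n'_j=1$ for all $j\ge2$ with $j\ne s$. This suffices if $s\ge3$.

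If $s=2$, equality in (2) shows that every mark on levels 1 and 2 of $A$ occurs in $A'$. A lowest fork of $A$ would then violate (∗). So $A$ has no fork, and by symmetry neither has $A'$.

*Case $s=1$.* Since $n_1\le2n_2$, we have $m+m_1\ge2+2\sum_{j\ge3}n_j$. This is at least $2t=h$ if $n_3\ge2$. So by (2) we may assume $n'_3=1$. Only leaves are shared, and by (∗) at most $n_2$ of them are. The number of bad variables in $A\cup A'$ is therefore at least
$$(m-n_2)+m'\ \ge\ (t-1)+t=h-1 .$$
Equality must hold, which gives $n_3=1$ and $n'_2=1$. Exchanging the branches gives $n_2=1$.

In both cases each branch has at most one fork. The branches share a variable because $m+m'\ge h$. Their union is therefore connected, with $h-1$ bad variables and at most two good ones. ∎

## 5. Girths 10 and 12

A wrong estimate at iteration $h$ puts two different variables on level $h$. So the following lemma completes the proof of the theorem.

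**Lemma 4.** *Let $h\in\{5,6\}$ and assume (S). Then all level-$h$ nodes of all witness trees carry the same variable.*

The proof is a pigeonhole argument on two kinds of fork, called quads and bridges below. It uses the following consequence of (G), valid for all $h\ge5$.

**(U)** Two variables are joined by at most one path of length at most 2. In particular, the children of a fork are non-adjacent, and their variables determine its variable and output check.

We name the small subtrees as follows.

- A level-2 node has two marks, its *pair*. The node is a *cherry* if it is a fork, that is, if its pair is non-adjacent.
- The subtree of a level-3 mark has three marks and at most one fork. If it has a fork, it is a *claw*. That fork is its *centre*, and the three marks are its *ends*.
- A *quad* is a level-3 fork with a cherry as a child.
- A *bridge* is a fork on level $h-2$ whose children are both marks.

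**(C)** Claws with two common ends have the same centre. No level-3 fork has all three ends of a claw among its marks.

The first statement follows from (U). For the second, two of the ends would form a pair, whose cherry is the centre by (U). Its output check contains the third end, but also reaches that end through the fork by a walk of length at most $5/2$. This contradicts (G).

**Claim 1.** *If no child of a level-4 node $y$ is a fork, then $h=6$ and $y$ is a bridge whose branches are claws with different centres and exactly one common end. If the marks of a level-4 node carry at most four variables, then they carry exactly four, and the node has two children, both forks.*

*Proof.* Suppose first that $y$ is a fork whose children are marks. By (D), neither child recurs in the other branch, and the two level-2 nodes are different variables. If their pairs were equal, then by (U) neither would be a cherry, and four bad variables would be connected, contrary to (S). So the branches contain five bad variables and share exactly one. Thus $h=6$, and (S) forces both branches to be claws.

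Suppose next that $y$ and its child are marks. By (S), the child's subtree is a claw and the parent of $y$ is a fork. Let $y'$ be the sibling of $y$. Its marks lie in a set of at most four variables containing the ends of the claw: this set is $B$ if $h=5$, and $B\setminus\{y\}$ if $h=6$.

By (C), no child of $y'$ is a fork. By the first paragraph and (S), $y'$ is then also a mark above a claw, and by (C) the two claws have the same centre. By (U), $y'$ is not adjacent to that centre, so it is not an end of the first claw. The subtrees of $y$ and $y'$ thus form a connected set with five bad variables and one good one, contrary to (S).

For the last assertion, the node must now have a fork as a child. That fork has four distinct marks. If its parent or sibling were a mark, (D) would give a fifth. ∎

**Claim 2.** *Every non-root node on level $h-2$ has a quad or bridge in its subtree. Every node on level $h$ has at least four in total.*

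*Proof.* Let $h=5$. By Claim 1, every level-4 node has two forks as children, and each is a quad or a bridge. Its marks exhaust $B$, so its parent cannot be a mark. Both assertions follow.

Let $h=6$. We show that every non-root fork $x$ on level 3 is a quad. Otherwise its children are marks $a,c$, with children $b,d$. If the parent of $x$ is a mark, the parent's subtree has surplus 4. If not, $x$ has a sibling, whose marks avoid $a$ and $c$ by (D). The sibling's subtree therefore has three marks, including $b$ and $d$, and at most one fork. Adding $a$ and $c$ gives a connected set of surplus at least 4. Both alternatives contradict (S).

Claim 1 now gives the first assertion. A mark on level 5 or 6 does not recur among its descendants. So by Claim 1, a level-4 node has at most one such ancestor, and if it has one, then both its children are quads. Such a mark halves the number of level-4 nodes below it, but each of them then contributes two quads. This gives the second assertion. ∎

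**Claim 3.** *Identify quads that have the same variable and output check. Then different quads have no common cherry, and there are at most three quads.*

*Proof.* Suppose different quads share a cherry. Their other pairs meet, since at most three bad variables remain. This gives two different walks, each of length at most $5/2$, from the cherry's output check to a common variable. If $h=5$, the other pairs are equal, so we can end both walks at the first quad's other child, making one of them of length $3/2$. In both cases (G) is violated.

For $h=5$, each of the three splittings of $B$ into pairs therefore gives at most one quad. Now let $h=6$.

*Suppose two bad variables $a,b$ are adjacent.* By (G), adjacent variables cannot lie in different pairs of a quad. So every quad has a pair avoiding $a$ and $b$. If no two of the other bad variables are adjacent, that pair gives one of at most three cherries, and we are done. Otherwise let $c,d$ be adjacent. A cherry of a quad must then pair the fifth bad variable $e$ with one of $a,b,c,d$. By (G), cherries on $\{e,a\}$ and $\{e,b\}$ would have the same variable and output check, and hence the same subtree, which is absurd. So again at most three cherries are available.

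*Suppose no two bad variables are adjacent.* Each quad has four leaves, whose output edges are four of the at most 15 edges at $B$. It suffices to show that different quads use different edges. Suppose both use the edge from $a$ to a check $\gamma$, in pairs $\{a,b\}$ and $\{a,b'\}$. Then $b\ne b'$, since they share no cherry. The other pair of the first quad avoids $b'$, as otherwise walks of lengths $7/2$ and $3/2$ would join $\gamma$ to $b'$. Likewise the other pair of the second avoids $b$. So both other pairs equal $B\setminus\{a,b,b'\}$, and the quads share a cherry after all. ∎

**Claim 4.** *If a bridge exists, there are four bad variables $a,b,c,d$ with the following property. Call $ac,ad,bc,bd$ the cross pairs. The children of every bridge form a cross pair, and both children of every non-root quad are cherries on cross pairs.*

*Proof.* For $h=5$, let $ab$ and $cd$ be the pairs of one bridge. These pairs are adjacent, and by (S) no cross pair is. The claim follows.

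For $h=6$, take one bridge. Let its claws have ends $\{a,b,o\}$ and $\{c,d,o\}$, and centres $w\ne w'$. No cross pair is adjacent, since the walk through $w,o,w'$ would then close a cycle of length at most 5.

The two claws of any bridge cover $B$, so by (C) their centres are $w$ and $w'$. By (D) the bridge itself is neither $w$ nor $w'$. By (U) its children therefore do not both lie in $\{a,b,o\}$ or in $\{c,d,o\}$. So they form a cross pair.

By (C), the marks of a quad are $a,b,c,d$. If its pairs were $ab$ and $cd$, it would share two checks with $o$ and so equal $o$. But a non-root quad is good. ∎

**Claim 5.** *Suppose some non-root nodes on level $h-2$ are pairwise within distance 4, and their subtrees contain at least four quads and bridges in total. Then these nodes are all bridges.*

*Proof.* Let there be $\beta$ bridges and $\kappa$ quads. The quads have different output checks by (D). So $\kappa\le3$ by Claim 3, and hence $\beta\ge1$.

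By Claim 4, the $\beta$ bridges and the $2\kappa$ children of quads are forks whose children form cross pairs. These cross pairs are all different. For two cherries, this follows from Claim 3. In every other case the two output checks are within distance $h-1$, so it follows from (D) and (U).

Thus $\beta+2\kappa\le4\le\beta+\kappa$, so $\kappa=0$. By Claim 2, each of the nodes is a bridge. ∎

*Proof of Lemma 4.* By (D), sibling bridges have disjoint cross pairs, either $ac,bd$ or $ad,bc$. Applying (U) twice, their parent is one of at most two fixed variables $p,p'$.

By Claims 2 and 5, every level-$h$ node has four bridges as grandchildren. So its children are $p$ and $p'$, and (U) determines its variable. ∎

This proves the theorem.

## 6. Supplement: no early stop at a wrong codeword

The decoder is often stopped as soon as its estimate is a codeword. The guarantee also holds under this rule.

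**Proposition.** *Under the hypotheses of the theorem, no estimate at an iteration $t<h$ is a codeword other than the transmitted one.*

*Proof.* Otherwise the set $X$ of wrongly estimated variables is the support of a nonzero codeword. Tanner's tree bound [2] states that
$$|X|\ge 3\cdot2^{(h-1)/2}-2\quad(h\text{ odd}),\qquad |X|\ge2^{h/2+1}-2\quad(h\text{ even}).$$
Thus $|X|\ge10$ for $h=5$ and $|X|\ge14$ for $h=6$. In general $|X|>\binom{h-1}2$ and $|X|\ge2h-3$, so (S) holds. Each $v\in X$ is the root of a witness tree, and by (U) it is determined by its two children.

Every check that meets $X$ does so at least twice. So from any $v_1\in X$ we can build a non-backtracking walk $v_1,\dots,v_\ell$ in $X$, as follows. Keep both branches of $v_1$ and leave by its third check. At each later $v_i$, keep one branch that does not use the arrival check, and leave by the remaining check. The walk and its $\ell+1$ branches form a tree $T_\ell$ in which (D) holds. Its diameter is at most $\ell-1+2t$.

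*Case $t=1$, or $t=(h-1)/2\ge3$.* Both children of every root are marks. For $t=(h-1)/2$, this holds because (D) and (1) force $m=t$, and so $n_2=1$, in each branch. Hence $|X|\le\binom{h-1}2$.

*Case $2\le t\le h/2-1$.* Take $\ell=h-2t\ge2$. Then $T_\ell$ contains at least $t(\ell+1)\ge\ell+2t=h$ distinct bad variables.

*Case $h\ge7$ and $t\ge h/2$.* Lemma 3 contradicts (S).

*Case $h\le6$ and $t\ge h-3$.*

- If $t=h-1$, Lemma 4 gives $|X|\le1$.
- If $t=h-2$, apply Claims 2 and 5 to the four branches of $T_3$. The children of $v_1$ are bridges, so $X\subseteq\{p,p'\}$.
- If $t=h-3$, at most four roots are bridges, by Claim 4. For $h=5$ the other roots are quads, so $|X|\le7$. For $h=6$ each other root has a quad as a child. Its second child is another quad or the one bad variable that the first quad omits. So $|X|\le4+3+3=10$.

Every case is contradictory. ∎

## References

[1] R. G. Gallager, *Low-Density Parity-Check Codes*, MIT Press, 1963.

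[2] R. M. Tanner, "A recursive approach to low complexity codes," *IEEE Trans. Inform. Theory* 27 (1981), 533–547.

[3] S. K. Chilappagari and B. Vasić, "Error correction capability of column-weight-three LDPC codes," arXiv:0710.3427.

[4] S. K. Chilappagari, D. V. Nguyen, B. Vasić and M. W. Marcellin, "Error correction capability of column-weight-three LDPC codes: Part II," arXiv:0807.3582. A journal version appeared in *IEEE Trans. Inform. Theory* 56 (2010).

[5] S. K. Chilappagari, A. R. Krishnan, B. Vasić and M. W. Marcellin, "Low-density parity-check codes which can correct three errors under iterative decoding," arXiv:0810.1105.
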